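\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\PG}{\textup{PG}}
\newcommand{\Ent}{\textup{Ent}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[$m$-ovoids for almost all $m$]{$m$-ovoids of hyperbolic quadrics and Hermitian varieties for almost all $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $Q^+(2r-1,q)$ and $H(2r-1,q^2)$ have an $m$-ovoid for every integer $m$ between $\varepsilon\theta$ and $(1-\varepsilon)\theta$, where $\theta$ is the number of points on a generator and $\varepsilon=O((r\log q)^{12}/q)$. In every rank, therefore, almost all values of $m$ occur when $q$ is large. The same holds for $m$-ovoids of the dual of $H(4,q^2)$, and for tight sets of $Q^-(2r+1,q)$ and $H(2r,q^2)$. We also determine the logarithm of the number of these sets asymptotically, and show that almost all of them have trivial automorphism group. The results follow from a general existence theorem for $0/1$ solutions of linear systems with a transitive symmetry group.
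\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the existence problem for $m$-ovoids and tight sets of finite classical polar spaces. A set of points of a polar space is an {\it $m$-ovoid} if every generator contains exactly $m$ of its points, and a $1$-ovoid is an {\it ovoid}. The notion goes back to Segre \cite{Segre}. It was formulated for generalized quadrangles by Thas \cite{Thas} and for all polar spaces by Shult and Thas \cite{ST}. The collinearity graph of a polar space has two nontrivial eigenspaces. The $m$-ovoids correspond to one of them and the {\it tight sets} to the other, and the two notions are treated together in \cite{BKLP,BLP}. If a generator has $\theta$ points, then $0\le m\le\theta$, and the basic question is which of these values of $m$ occur.

Complete answers are known in a few spaces of small rank. Every $m$ occurs in $Q^+(5,q)$ and in $H(3,q^2)$, which can be partitioned into ovoids \cite{Denniston,BW}, and in $Q(4,q)$ for $q$ even \cite{CCEM}. In $Q^-(5,q)$ with $q$ odd, the only nontrivial value is $(q+1)/2$ \cite{Segre,CP}. Elsewhere, progress has been made one family at a time. Feng, Momihara and Xiang \cite{FMX} and Feng and Tao \cite{FT} constructed $\frac{q-1}{2}$-ovoids of $Q(4,q)$, and Pavese and Zou \cite{PZ} found a family in $Q^+(7,q)$. Examples in arbitrary rank come from subspace sections, field reduction and derivation \cite{BKLP,Kelly}. Nonexistence results can be found in \cite{BBIR,BM,GMP}. As far as we know, the examples in the literature account for a vanishing proportion of the values of $m$ already in $Q^+(7,q)$ and $H(5,q^2)$, as $q$ grows. Most constructions start from a prescribed group. The authors of \cite{FMX} nevertheless expressed the belief that a typical object of this kind has few automorphisms.

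We solve the existence problem asymptotically for two families of polar spaces, in all ranks. There is an absolute constant $C$ such that $Q^+(2r-1,q)$ and $H(2r-1,q^2)$ have an $m$-ovoid whenever
\[
\varepsilon\le \frac{m}{\theta}\le 1-\varepsilon,\qquad\text{where }\ \varepsilon=\frac{C(r\log q)^{12}}{q}.
\]
No congruence is imposed on $m$ or on $q$. We also count the $m$-ovoids up to a factor $1+o(1)$ in the exponent. The count shows that almost all of them have no nontrivial automorphism, which confirms the belief of \cite{FMX} for these spaces. The same results hold for the dual of $H(4,q^2)$ (Theorem~\ref{thm:ovoid}) and for tight sets of $Q^-(2r+1,q)$ and $H(2r,q^2)$ (Theorem~\ref{thm:tight}). Our method does not apply to the parabolic quadrics studied in \cite{FMX}.

An $m$-ovoid is a $0/1$ solution of a linear system of rank $d$ in $N$ unknowns, and in our spaces $d$ is about $N/q$. The closest earlier work on such systems is that of Kuperberg, Lovett and Peled \cite{KLP}, which Wei\ss\ \cite{Weiss} applied to designs in polar spaces. Their theorem needs $N$ to exceed a large power of $d$, and it needs the kernel of the system to be spanned by short integer vectors. Neither condition holds here. We prove a theorem (Theorem~\ref{thm:general}) in which $N$ has to exceed $d$ only by a power of $\log N$. In place of short vectors, we assume that the symmetry group has no invariant subspace of small dimension in the kernel.

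As in \cite{KLP}, we write the probability that a random vector solves the system as an integral over a torus. The new ingredient is the way in which the integral is controlled. The torus has dimension only $d$, so it cannot accommodate many random translates of a large family of its points. We combine this observation with the weak polynomial Freiman--Ruzsa theorem \cite{GGMT} and the reverse Minkowski theorem \cite{RS} to show that the integrand has few large peaks. We then compare each peak directly with the main one, so that no central limit theorem is needed. Two further devices are borrowed. The pairing step in Lemma~\ref{lem:pack} comes from \cite{ABCH}, and the rounding of one binary digit at a time in Lemma~\ref{lem:round} comes from \cite{LSV}.

\section{An existence theorem for symmetric linear systems}\label{sec:general}

This section contains no geometry. Logarithms are natural, and $N$ is assumed to be larger than a suitable absolute constant. The letters $C$ and $c$ denote positive absolute constants whose values may change from line to line.

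\subsection{The setting and the torus $\T$}
Let $G$ be a transitive permutation group on a set $X$ of size $N$. It acts on $\R^X$ by $(gu)_{gi}=u_i$. Let $R$ be a $G$-invariant subspace of $\R^X$ of dimension $d\ge1$, and put
\[
\ell=\log N,\qquad \delta=d/N.
\]
Throughout the section we assume the following.
\begin{enumerate}
\item[(A)] $R$ is spanned by integer vectors with entries of absolute value at most $N$.
\item[(B)] Every nonzero $G$-invariant subspace of $R^\perp$ has dimension at least $d\ell^5$.
\item[(C)] $\delta\ell^{12}\le 1/2$.
\end{enumerate}

We write $|u|$ for the Euclidean norm, $|u|_\infty$ for the maximum norm, $u_S$ for the restriction of $u$ to $S\subseteq X$, and $\one$ for the all-one vector. Let $P$ be the orthogonal projection onto $R^\perp$. By (A), $\Lambda=P(\Z^X)$ is a lattice.

Let $\bar u$ be the reduction of $u\in\R^X$ modulo $\Z^X$. Then
\[
\T=\{\bar w\mid w\in R\}\subseteq(\R/\Z)^X
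\]
is a $G$-invariant torus of dimension $d$. The {\it lift} of an element $t$ of $(\R/\Z)^S$ is its representative in $(-\frac12,\frac12]^S$, and $|t|$, $|t|_\infty$ and $|t_i|$ always refer to the lift. For $E>0$ we put $\T(E)=\{t\in\T\mid |t|^2\le E\}$.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item We have $\one\in R$, and $|w|_\infty\le\sqrt\delta\,|w|$ for all $w\in R$.
\item There is a set $\cN\subseteq\T$ of size at most $N^{3d}$ such that every $t\in\T$ has the form $t_0+\bar w$ with $t_0\in\cN$, $w\in R$ and $|w|_\infty\le1/N$.
\item The vectors $u\in R+\Z^X$ with $|u|_\infty\le1/4$ have at most $N^{3d}$ distinct images under $P$.
\item Every nonzero vector of $\Lambda$ has length at least $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vector $P\one$ is fixed by $G$, so it is zero by (B). By transitivity, all diagonal entries of the projection onto $R$ equal $\delta$. The inequality follows by Cauchy--Schwarz.

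(2) Take a basis $b_1,\dots,b_d$ of $R$ as in (A). Let $\cN$ consist of the reductions of the vectors $\sum\lambda_jb_j$ with $\lambda_j\in N^{-3}\Z\cap[0,1)$.

(3) Suppose that $\bar u=t_0+\bar w$ and $\bar u'=t_0+\bar w'$ as in (2), with the same $t_0$. Then $u-u'-w+w'$ is an integer vector of maximum norm less than $1$. It is therefore zero, and $Pu=Pu'$.

(4) Let $0\ne v\in\Lambda$. By (B), the orbit of $v$ contains $n\ge d\ell^5$ linearly independent vectors. They generate a lattice $L$ with $\det L\le|v|^n$. The preimage of $L$ in $\Z^X$ has determinant $\det L\cdot\det(R\cap\Z^X)$, which is at least $1$. Since $\det(R\cap\Z^X)\le N^{3d/2}$ by Hadamard's inequality, we get $|v|\ge N^{-3d/(2n)}\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $E>0$ and $\tau\ge\ell^{-2}$. If $F\subseteq\T(E)$ and $|t-t'|_\infty>\tau$ for all distinct $t,t'\in F$, then
\[
|F|\le\exp(C\tau^{-2}\delta\ell^2E).
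\]
In particular, $\T(E)$ is covered by at most this number of balls of radius $\tau$ in the maximum norm, with centers in $\T(E)$.
\end{lemma}

\begin{proof}
The second statement follows from the first by taking $F$ maximal. For the first, note that $F$ is finite by compactness, and assume that $|F|\ge2$.

Cut $\R/\Z$ into $N$ arcs of equal length. By a {\it tree} in $F$ we mean a complete binary tree labeled as follows. Each leaf is an element of $F$. Each inner node carries a coordinate $i\in X$ and two arcs $I_0,I_1$ at distance at least $\tau/2$. The leaves $t$ below its first child have $t_i\in I_0$, and those below its second child have $t_i\in I_1$.

Form $\lfloor|F|/2\rfloor$ disjoint ordered pairs in $F$. Each pair is separated by some triple $(i,I_0,I_1)$, and there are at most $N^3$ triples. Hence one triple separates two subsets of $F$, each of size at least $|F|/N^4$. By induction, $F$ contains a tree of height $h\ge1$ whenever $|F|>N^{4(h-1)}$. We fix a tree of height $h=\lceil\log|F|/(4\ell)\rceil$. It suffices to show that $h\le C\tau^{-2}\delta\ell E$.

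Let $k=\lceil\tau^2N/(1280E)\rceil$. Choose leaves $t^1,\dots,t^k$, elements $g_1,\dots,g_k\in G$ and signs $\sigma_1,\dots,\sigma_k$, all uniformly and independently, and put
\[
y=\sum_{j=1}^k\sigma_jg_jt^j\in\T.
\]
The $k$ paths from the root to the chosen leaves have $kh$ steps in total. Consider a step of the $j$th path, taken at a node with coordinate $i$. Given $t^j,g_j,\sigma_j$, the difference $\sigma_jy_{g_ji}-t^j_i$ is the reduction of a sum of $k-1$ independent symmetric real random variables. By transitivity, each has variance at most $E/N$. Call the step {\it bad} if this difference has absolute value at least $\tau/8$. By Chebyshev's inequality, this has probability at most $64(k-1)E/(\tau^2N)\le1/20$. So we can fix the $g_j$ and $\sigma_j$ in such a way that at least half of the $2^{kh}$ tuples $(t^1,\dots,t^k)$ have at most $kh/10$ bad steps.

Take such a tuple, and let $y'\in\cN$ be within $1/N$ of $y$. Try to trace the $j$th path by choosing, at a node with coordinate $i$, the arc nearer to $\sigma_jy'_{g_ji}$. This rule can fail only at bad steps. The tuple is determined by $y'$ and the set of steps at which the rule fails. A set of size $kh$ has at most $2^{kh/2}$ subsets of size at most $kh/10$, so
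\[
2^{kh-1}\le N^{3d}\,2^{kh/2}.
\]
Thus $h\le Cd\ell/k\le C\tau^{-2}\delta\ell E$.
\end{proof}

The next lemma is a companion of Lemma~\ref{lem:pack} for vectors all of whose entries are small. It relies on condition (B).

\begin{lemma}\label{lem:flat}
Let $n$ be a positive integer, and let $\cU$ be a set of vectors $u\in R+\Z^X$ with
\[
|u|_\infty\le\ell^{-3/2},\qquad |u|^2\le\frac{n}{\delta\ell^4}.
\]
Suppose that the vectors $Pu$, $u\in\cU$, are distinct and span a space $W$ of dimension at most $n\ell$. Then $|\cU|<e^n$.
\end{lemma}

\begin{proof}
Suppose that $|\cU|\ge e^n$. Then $n\le3d\ell$ by Lemma~\ref{lem:basic}(3), so $k=\lceil5d\ell/n\rceil$ satisfies $kn\le8d\ell$. For $1\le j\le k$ choose $u^j\in\cU$, $g_j\in G$ and a sign $\sigma_j$, all uniformly and independently, and put $y=\sum_j\sigma_jg_ju^j$. Each entry of $y$ is a sum of independent symmetric terms which are bounded by $\ell^{-3/2}$ and have total variance at most $8\ell^{-3}$. By Bernstein's inequality,
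\[
\Pr\big(|y|_\infty>1/4\big)\le2N\exp(-c\ell^{3/2})\le1/4.
\]

Write $P_V$ for the orthogonal projection onto a subspace $V$. The average of $P_{gW}$ over $g\in G$ is positive semidefinite, commutes with $G$, and has trace $\dim W$. Its top eigenspace is a $G$-invariant subspace of $R^\perp$, so by (B) its norm is at most $\dim W/(d\ell^5)$. For any subspace $V$ we have $\dim(gW\cap V)\le\textup{tr}(P_{gW}P_V)$. Hence the numbers
\[
a_j=\dim\big(g_jW\cap(g_1W+\dots+g_{j-1}W)\big)
\]
have expected sum at most $(kn\ell)^2/(d\ell^5)\le64d/\ell$. We can therefore fix the $g_j$ and $\sigma_j$ so that $\sum a_j\le d$ and at least half of the tuples $(u^1,\dots,u^k)$ give $|y|_\infty\le1/4$.

By Lemma~\ref{lem:basic}(3), these tuples give at most $N^{3d}$ values of $Py$. If $Py$ and $u^{j+1},\dots,u^k$ are given, then $Pu^j$ is confined to an affine subspace of dimension $a_j$. It is also a vector of $\Lambda$ of length at most $\sqrt N$. By Lemma~\ref{lem:basic}(4) and a volume comparison, this leaves at most $(1+4\sqrt N)^{a_j}\le N^{a_j}$ choices for $u^j$. It follows that $|\cU|^k\le2N^{4d}$. But $|\cU|^k\ge e^{kn}\ge N^{5d}$, a contradiction.
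\end{proof}

\subsection{Good sets and cores}
Let $\rho>0$. We call $S\subseteq X$ {\it $\rho$-good} if
\begin{equation}\label{eq:good}
|t_S|^2\ge\frac{\rho}{128\ell}\,|t|^2\qquad\text{for all }t\in\T.
\end{equation}
In that case an element of $\T$ is determined by its restriction to $S$. Also, \eqref{eq:good} holds for all real vectors $w\in R$ in place of $t$, as one sees by scaling $w$ down. A $\delta\ell^5$-good set is simply called {\it good}.

\begin{lemma}\label{lem:good}
Let $\delta\ell^5\le\rho\le1$, and let $S$ contain each element of $X$ independently with probability $\rho$. Then $S$ is $\rho$-good with probability at least $1-1/N$.
\end{lemma}

\begin{proof}
For $1\le b\le N$, let $\Sigma_b$ be the set of all $y\in\T(\ell b)$ which have at least $b$ coordinates with $|y_i|>1/4$. Suppose that $\Sigma_b$ is nonempty, and let $F_b$ be a maximal subset with pairwise distances greater than $1/8$ in the maximum norm. Lemma~\ref{lem:pack}, applied to $F_b\cup\{0\}$, gives
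\[
2\le|F_b|+1\le\exp(C\delta\ell^3b).
\]
In particular $\delta b\ge c\ell^{-3}$. For each $y\in F_b$ fix $b$ coordinates with $|y_i|>1/4$. By Chernoff's inequality, the probability that for some $y\in F_b$ fewer than $\rho b/2$ of these coordinates lie in $S$ is at most
\[
\exp(C\delta\ell^3b-\rho b/8)\le\exp(-c\ell^2)\le N^{-2}.
\]
So with probability at least $1-1/N$ this happens for no $b$. By the maximality of $F_b$, we then have $|y_S|^2\ge\rho b/128$ for all $b$ and all $y\in\Sigma_b$.

Now let $0\ne t\in\T$. The coordinates with $|t_i|\le|t|_\infty/N$ contribute at most half of $|t|^2$. The other values $|t_i|$ lie in at most $2\ell$ of the intervals $(2^{-j-2},2^{-j-1}]$, $j\ge0$. Hence for some $j$ the number $b$ of coordinates in the $j$th interval satisfies $4^{-j-1}b\ge|t|^2/(4\ell)$. It follows that $2^jt\in\Sigma_b$, and so
\[
|t_S|^2\ge4^{-j}\,|(2^jt)_S|^2\ge\frac{4^{-j}\rho b}{128}\ge\frac{\rho}{128\ell}\,|t|^2.\qedhere
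\]
\end{proof}

We now need two deep results. The first is the weak polynomial Freiman--Ruzsa theorem over $\Z$ of Gowers, Green, Manners and Tao. The second is the reverse Minkowski theorem of Regev and Stephens-Davidowitz.

\begin{thm}[{\cite[Theorem 1.3]{GGMT}}]\label{thm:pfr}
Let $V$ be a finite subset of $\Z^D$ with $|V+V|\le K|V|$. Then $V$ has a subset of size at least $K^{-C}|V|$ whose affine span has dimension at most $C\log K$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{RS}}]\label{thm:rm}
Let $L$ be a lattice of rank $D$ all of whose sublattices, of any rank, have determinant at least $1$. Then
\[
\sum_{x\in L}\exp\big(-100\pi(\log D+2)^2|x|^2\big)\le3/2.
\]
\end{thm}

For $S\subseteq X$ put $R_S=\{w_S\mid w\in R\}$, and let $\Lambda_S$ be the orthogonal projection of $\Z^S$ onto $R_S^\perp\subseteq\R^S$. It is the dual of the lattice $\Z^S\cap R_S^\perp$.

\begin{lemma}\label{lem:sparse}
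Let $S$ be good. Then every sublattice of $\Lambda_S$ of rank $n$ has determinant at least $\ell^{-n}$. Consequently, the nonzero vectors of $\Lambda_S$ have length at least $1/\ell$, and for each $E>0$ at most $\exp(C\ell^4E)$ vectors $x\in\Lambda_S$ satisfy $|x|^2\le E$.
\end{lemma}

\begin{proof}
The bound on the length is the case $n=1$ of the first statement, and it settles the count for $E<\ell^{-2}$. For larger $E$, the count follows from Theorem~\ref{thm:rm} applied to $\ell\Lambda_S$.

For the first statement, suppose that $L\subseteq\Lambda_S$ has rank $n\ge1$ and $\det L<\ell^{-n}$. Let $B$ be the closed ball of radius $\sqrt{n/\ell}$ about $0$ in the span of $L$, and put $A=L\cap B$. Since $B$ contains a cube of side $2/\sqrt\ell$, van der Corput's form of Minkowski's theorem gives
\[
|A|\ge\frac{\textup{vol}(B)}{2^n\det L}\ge\ell^{n/2}.
\]
A maximal subset of $L\cap2B$ with pairwise distances greater than $\sqrt{n/\ell}$ has at most $5^n$ elements, and the translates of $A$ by these elements cover $L\cap 2B$. Hence $|A+A|\le5^n|A|$.

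Every $x\in\Lambda_S$ lies in $R_S+\Z^S$. So there is a unique $t(x)\in\T$ with $t(x)_S=\bar x$, and $x\mapsto t(x)$ is a homomorphism. By \eqref{eq:good} it maps $A$ into $\T(E_0)$, where $E_0=128n/(\delta\ell^5)$. By Lemma~\ref{lem:pack}, $\T(E_0)$ is covered by $e^{Cn}$ balls of radius $\ell^{-3/2}$. Hence there are $t_0\in\T(E_0)$ and $A_1\subseteq A$ with $|A_1|\ge e^{-Cn}|A|$ such that, for $x\in A_1$, the lift $u(x)$ of $t(x)-t_0$ satisfies
\begin{equation}\label{eq:flat}
|u(x)|_\infty\le\ell^{-3/2},\qquad|u(x)|^2\le4E_0\le\frac{n}{\delta\ell^4}.
\end{equation}
Put $V=\{Pu(x)\mid x\in A_1\}$. Since $u(x)\in R+\Z^X$, we have $V\subseteq\Lambda$.

If $x_1+x_2=x_3+x_4$ in $A_1$, then $u(x_1)+u(x_2)-u(x_3)-u(x_4)$ is an integer vector, and it vanishes by \eqref{eq:flat}. Therefore $|V+V|\le|A+A|\le5^n|A|$.

Next we bound the fibers of the map $A_1\to V$. If $Pu(x)=Pu(x')$, then $w=u(x)-u(x')$ lies in $R$. The vector $z=x-x'-w_S$ lies in $\Z^S$, and $x-x'$ is its projection onto $R_S^\perp$. Since $|w|_\infty<1/2$, we have $|z_i|\le2|x_i-x_i'|$ for all $i\in S$, so
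\[
\sum_{i\in S}|z_i|\le|z|^2\le16n/\ell.
\]
There are at most $(2N+1)^{16n/\ell}\le e^{Cn}$ such integer vectors $z$. Hence every fiber has size at most $e^{Cn}$.

We conclude that $|V|\ge e^{-Cn}|A|$ and $|V+V|\le e^{Cn}|V|$. By Theorem~\ref{thm:pfr}, $V$ has a subset of size at least $e^{-Cn}\ell^{n/2}\ge e^n$ which spans a space of dimension at most $Cn\le n\ell$. In view of \eqref{eq:flat}, this contradicts Lemma~\ref{lem:flat}.
\end{proof}

Put $J=\lceil\ell^5\rceil$. A union of $J$ pairwise disjoint good sets is called a {\it core}. We say that $t,t'\in\T$ are {\it close} if $t-t'=\bar w$ for some $w\in R$ with $|w|_\infty\le1/100$.

\begin{lemma}\label{lem:core}
Let $K$ be a core.
\begin{enumerate}
\item If $t\in\T$ and $|t_K|^2\le\ell^2$, then $t$ is close to $0$.
\item For $E\ge\ell^2$, the set $\{t\in\T\mid|t_K|^2\le E\}$ can be partitioned into at most $\exp(CE/\ell)$ classes of pairwise close elements.
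\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\ge\ell^2$ and $|t_K|^2\le E$. Among the good sets which make up $K$, choose $S$ with $|t_S|^2\le E/J$. The lift of $t_S$ projects onto $R_S^\perp$ as a vector $x\in\Lambda_S$ with $|x|^2\le E/J$. Suppose that $t$ and $t'$ give the same pair $(S,x)$. Then the lifts of $t_S$ and $t'_S$ differ by $w_S$ for some $w\in R$. Since $S$ is good,
\begin{equation}\label{eq:diff}
t-t'=\bar w\qquad\text{and}\qquad|w|^2\le E':=\frac{512E}{\delta\ell^9}.
\end{equation}

If $E=\ell^2$, then $x=0$ by Lemma~\ref{lem:sparse}. So we may take $t'=0$, and Lemma~\ref{lem:basic}(1) gives $|w|_\infty^2\le512\ell^{-7}$. This proves (1).

In general, Lemma~\ref{lem:sparse} bounds the number of pairs $(S,x)$ by $J\exp(C\ell^4E/J)$, and hence by $\exp(CE/\ell)$. By \eqref{eq:diff}, it remains to partition $\{w\in R\mid|w|^2\le E'\}$ into at most $\exp(CE/\ell)$ sets of diameter at most $1/100$ in the maximum norm.

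For each $j\ge0$, use Lemma~\ref{lem:pack} to partition $\T(4^{-j}E')$ into at most $\exp(C4^{-j}\delta\ell^2E')$ parts of diameter at most $1/100$. Classify $w$ according to the parts which contain the reductions of $2^{-j}w$, $j\ge0$. This gives at most $\exp(C\delta\ell^2E')\le\exp(CE/\ell)$ classes. If $w,w'$ are in the same class, then $2^{-j}(w_i-w_i')$ is within $1/100$ of an integer for all $j\ge0$. This forces $|w_i-w_i'|\le1/100$.
\end{proof}

\subsection{From real solutions to $0/1$ solutions}
We first show that a multiset which contains a core can be split exactly in half, provided that this can be done with arbitrary integer weights.

\begin{lemma}\label{lem:half}
Let $\nu\in\Z^X$ be nonnegative, and suppose that its support $Y$ contains a core $K$. If $z-\nu/2\in R^\perp$ for some $z\in\Z^X$, then $b-\nu/2\in R^\perp$ for some $b\in\Z^X$ with $0\le b_i\le\nu_i$ for all $i$.
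\end{lemma}

\begin{proof}
Let the $b_i$ be independent binomial random variables with parameters $\nu_i$ and $1/2$. An integer vector defines the trivial character of $\T$ if and only if it lies in $R^\perp$. Applying this to $b-z$, and using $\la z,w\ra=\la\nu/2,w\ra$ for $w\in R$, we obtain
\begin{equation}\label{eq:fourier}
\Pr\big(b-\nu/2\in R^\perp\big)=\int_\T\varphi(t)\,dt,\qquad\varphi(\bar w)=\prod_{i\in Y}\cos(\pi w_i)^{\nu_i}\quad(w\in R).
\end{equation}
We must show that the integral is positive.

Let $\Omega=(-\frac12,\frac12)^Y$, and put $F(u)=\prod_{i\in Y}\cos(\pi u_i)^{\nu_i}>0$ for $u\in \Omega$. The nonempty sets $(a+R_Y)\cap \Omega$ with $a\in\Z^Y$ will be called {\it cells}. They are convex, and there are finitely many. Since $Y$ contains a good set, we may identify $t\in\T$ with the lift of $t_Y$. Up to a null set, this identifies $\T$ with the disjoint union of the cells, and Haar measure with a constant multiple of $d$-dimensional Lebesgue measure. We have $|\varphi|=F$ on every cell, and $\varphi=F$ on the cell $\Gamma_0=R_Y\cap \Omega$. For a cell $\Gamma$ put
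\[
I(\Gamma)=\int_\Gamma F,\qquad\mu(\Gamma)=\max_\Gamma F.
\]
The maximum exists because $F$ tends to zero at the boundary of $\Omega$.

We claim that
\begin{equation}\label{eq:compare}
I(\Gamma)\le\mu(\Gamma)\,I(\Gamma_0).
\end{equation}
For real $\beta,\gamma$ we have
\[
\cos(\beta+\gamma)\cos(\beta-\gamma)=\cos^2\gamma-\sin^2\beta\le\cos^2\beta\cos^2\gamma.
\]
If $u,u'\in\Gamma$, then $(u+u')/2\in\Gamma$ and $(u-u')/2\in\Gamma_0$. Hence
\[
\sqrt{F(u)F(u')}\le F\Big(\frac{u+u'}2\Big)F\Big(\frac{u-u'}2\Big)\le\mu(\Gamma)\,F\Big(\frac{u-u'}2\Big).
\]
The Pr\'ekopa--Leindler inequality states that $\int f_3\ge(\int f_1\int f_2)^{1/2}$ for nonnegative integrable functions on $\R^d$ with $f_3(\frac{v+v'}2)\ge\sqrt{f_1(v)f_2(v')}$. Extend $F$ by zero outside $\Omega$, fix $u^0\in\Gamma$, and apply this on $R_Y$ with $f_1(v)=F(u^0+v)$, $f_2(v)=F(u^0-v)$ and $f_3=\mu(\Gamma)F$. This gives \eqref{eq:compare}.

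By \eqref{eq:fourier} and \eqref{eq:compare}, it suffices to prove that $\sum_{\Gamma\ne\Gamma_0}\mu(\Gamma)<1$. Let $u^\Gamma\in\Gamma$ be a point with $F(u^\Gamma)=\mu(\Gamma)$, and let $t^\Gamma$ be the corresponding element of $\T$. Since $\cos(\pi\beta)\le\exp(-\beta^2)$ for $|\beta|\le1/2$, we have $\mu(\Gamma)\le\exp(-|t^\Gamma_K|^2)$. If $\Gamma\ne\Gamma_0$, then $|t^\Gamma_K|^2>\ell^2$ by Lemma~\ref{lem:core}(1).

Fix an integer $E>\ell^2$, and consider the cells with $E-1<|t^\Gamma_K|^2\le E$. By Lemma~\ref{lem:core}(2), they fall into at most $\exp(CE/\ell)$ classes within which the points $t^\Gamma$ are pairwise close. Fix a class and a cell $\Delta$ in it, and let
\[
B=\{i\in Y\mid|u^\Delta_i|\ge0.49\}.
\]
For each cell $\Gamma$ in the class we have $u^\Gamma=u^\Delta+w_Y+a$ with $w\in R$, $|w|_\infty\le1/100$ and $a\in\Z^Y$. Here $a_i=0$ for $i\notin B$, and $a_i\in\{0,-\textup{sign}(u^\Delta_i)\}$ for $i\in B$. Since $a$ determines $\Gamma$, the class has at most $2^{|B|}$ cells. On the other hand, $|u^\Gamma_i|\ge0.48$ for $i\in B$, so $\mu(\Gamma)\le4^{-|B|}$. The geometric mean of our two bounds on $\mu(\Gamma)$ gives
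\[
\mu(\Gamma)\le2^{-|B|}e^{-(E-1)/2}.
\]
Thus each class contributes at most $e^{-(E-1)/2}$, and
\[
\sum_{\Gamma\ne\Gamma_0}\mu(\Gamma)\le\sum_{E>\ell^2}\exp\Big(\frac{CE}{\ell}-\frac{E-1}2\Big)<1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:round}
Let $K_1,\dots,K_k$ be pairwise disjoint cores. Let $f\in[0,1]^X$ be equal to $1/2$ on these cores. Suppose that $2^kf\in\Z^X$, and that $f-z\in R^\perp$ for some $z\in\Z^X$. Then there is a vector in $\{0,1\}^X\cap(z+R^\perp)$ which agrees with $f$ wherever $f$ is $0$ or $1$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $\nu_i=1$ if $2^kf_i$ is odd, $\nu_i=2$ if $k\ge2$ and $i\in K_k$, and $\nu_i=0$ otherwise. The support of $\nu$ contains $K_k$, also when $k=1$. The vector $a=2^{k-1}f-\nu/2$ is integral, and $(2^{k-1}z-a)-\nu/2\in R^\perp$. Let $b$ be given by Lemma~\ref{lem:half}, and put
\[
f'=2^{1-k}(a+b)=f+2^{1-k}(b-\nu/2).
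\]
Then $2^{k-1}f'\in\Z^X$, $f'-z\in R^\perp$ and $|f'_i-f_i|\le2^{-k}\nu_i$. So $f'$ lies in $[0,1]^X$. It agrees with $f$ on $K_1,\dots,K_{k-1}$ and wherever $f$ is $0$ or $1$. The induction hypothesis applies to $f'$.
\end{proof}

We can now prove the main theorem of this section. We write $\one_\cM$ for the characteristic vector of $\cM$, and $\Ent(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$.

\begin{thm}\label{thm:general}
Let $N$ be sufficiently large, and let $G$ and $R$ satisfy \textup{(A)} and \textup{(B)}. Let
\[
\frac{d(\log N)^{12}}{N}\le\alpha\le1-\frac{d(\log N)^{12}}{N},
\]
and suppose that $z-\alpha\one\in R^\perp$ for some $z\in\Z^X$. Then there is a set $\cM\subseteq X$ with $\one_\cM-\alpha\one\in R^\perp$. The number of such sets lies between $\exp\big((1-C/\log N)\Ent(\alpha)N\big)$ and $\exp\big(\Ent(\alpha)N\big)$.
\end{thm}

\begin{proof}
The bounds on $\alpha$ imply (C). Since $\one\in R$, every such set has size $\alpha N$, which gives the upper bound. By taking complements we may assume that $\alpha\le1/2$. Put
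\[
k=\lceil5\ell\rceil,\qquad\rho=\delta\ell^5,\qquad\kappa=2\rho kJ,
\]
and note that $\kappa\le C\delta\ell^{11}\le C\alpha/\ell$.

We partition $X$ at random, treating its elements independently. An element is put into a set $Z$ with probability $1/\ell$. Given that it is not in $Z$, it goes into each of the sets $S_1,\dots,S_{kJ}$ with probability $2\rho$, into $X_1$ with probability $\alpha-\kappa/2$, and into $X_0$ otherwise. By Lemma~\ref{lem:good}, with probability $1-o(1)$ the set $Z$ is $\ell^{-1}$-good and all the $S_j$ are good. In that case the $S_j$ form $k$ disjoint cores. Define $f$ on $X\setminus Z$ to be $0$ on $X_0$, $1$ on $X_1$, and $1/2$ on the $S_j$. We now choose $f$ on $Z$ so that Lemma~\ref{lem:round} applies.

We first find a real solution. Condition on an $\ell^{-1}$-good set $Z$. Let $\xi_i=\alpha-f_i$ for $i\notin Z$, and $\xi_i=0$ for $i\in Z$. The $\xi_i$ are independent, bounded by $1$, and have mean zero and variance at most $\alpha$. Let $M$ be the self-adjoint operator on $R$ defined by $\la Mw,w'\ra=\la w_Z,w'_Z\ra$. By \eqref{eq:good}, $M^{-1}$ has norm at most $128\ell^2$. Put $w=M^{-1}P_R\xi$, where $P_R$ is the projection onto $R$. If we set $f_i=\alpha+w_i$ for $i\in Z$, then
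\[
\la f-\alpha\one,w'\ra=\la w_Z,w'_Z\ra-\la\xi,w'\ra=0\qquad\text{for all }w'\in R,
\]
so $f-z\in R^\perp$. We have $w_i=\la v^i,\xi\ra$ with $v^i=M^{-1}P_R\one_{\{i\}}\in R$. By Lemma~\ref{lem:basic}(1), $|v^i|\le128\ell^2\sqrt\delta$ and $|v^i|_\infty\le128\ell^2\delta$. Since $\delta\le\alpha\ell^{-12}$, the entry $w_i$ is a sum of independent terms of mean zero which are bounded by $C\alpha\ell^{-10}$ and have total variance at most $C\alpha^2\ell^{-8}$. By Bernstein's inequality, $|w|_\infty\le\alpha/2$ with probability $1-o(1)$.

Call the partition {\it successful} if $Z$ is $\ell^{-1}$-good, all the $S_j$ are good, $|w|_\infty\le\alpha/2$, and $U=Z\cup S_1\cup\dots\cup S_{kJ}$ has size at most $CN/\ell$. This has probability $1-o(1)$.

For a successful partition we now make the entries of $f$ dyadic. Let $f^0$ agree with $f$ outside $Z$ and vanish on $Z$. Restriction embeds $\T$ as a closed subgroup of $(\R/\Z)^Z$, so every character of $\T$ is given by an integer vector supported on $Z$. Hence $2(z-f^0)$ is congruent modulo $R^\perp$ to some $z'\in\Z^Z$, and then $f_Z-z'/2\in R_Z^\perp$. By Banaszczyk's transference theorem \cite{Ban}, the covering radius of a lattice times the minimum distance of its dual is at most the rank. The set $Z$ is good, so Lemma~\ref{lem:sparse} shows that $\Z^Z\cap R_Z^\perp$ has covering radius at most $N\ell$. We may therefore replace $f_Z$ by a vector in
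\[
z'/2+2^{-k}(\Z^Z\cap R_Z^\perp)
\]
at distance at most $2^{-k}N\ell\le1/N\le\alpha/2$ from it. Now $f\in[0,1]^X$, $2^kf\in\Z^X$, and still $f-z\in R^\perp$. Lemma~\ref{lem:round} gives a set $\cM$ with $\one_\cM-\alpha\one\in R^\perp$ and $\cM\setminus U=X_1$.

It remains to count. Fix $Z$ and the $S_j$ so that the conditional probability of success is at least $3/4$. Then $X_1$ is a random subset of $X\setminus U$ which contains each element independently with probability
\[
\frac{\alpha-\kappa/2}{1-\kappa}=\big(1-O(1/\ell)\big)\alpha.
\]
Since $\alpha N\ge\ell^{12}$, we have $|X_1|=(1+O(1/\ell))\alpha N$ with probability at least $3/4$. A given set of such a size occurs with probability at most $\exp(-(1-C/\ell)\Ent(\alpha)N)$. The successful sets $X_1$ of such a size have total probability at least $1/2$, and distinct sets $X_1$ give distinct sets $\cM$. The lower bound follows.
\end{proof}

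\section{$m$-ovoids of $Q^+(2r-1,q)$ and $H(2r-1,q^2)$}\label{sec:ovoids}

We begin with some standard facts, for which see \cite{BKLP} or \cite[Chapter 2]{BvM}. We consider the following polar spaces of rank $r\ge2$, with $r\ge3$ in the first case.
\[
\begin{array}{c|cccc}
 & Q^+(2r-1,q)&H(2r-1,q^2)&H(2r,q^2)&Q^-(2r+1,q)\\ \hline
s&q&q^2&q^2&q\\
e&0&1/2&3/2&2
\end{array}
\]
Put $\theta_j=(s^j-1)/(s-1)$ and $o_j=s^{j+e-1}+1$. A generator has $\theta_r$ points, and the point set $X$ has size $N=\theta_ro_r$. In particular, $N\ge q$ and $\log N\le5r\log q$. The collinearity graph is strongly regular, and
\[
\R^X=\la\one\ra\oplus V_+\oplus V_-,
\]
where $V_+$ and $V_-$ are the eigenspaces for the eigenvalues $s^{r-1}-1$ and $-o_{r-1}$. The automorphism group $G$ has rank $3$ on $X$, so $V_+$ and $V_-$ are irreducible. If $k$ is the valency, then taking the trace of the adjacency matrix gives
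\begin{equation}\label{eq:trace}
k+(s^{r-1}-1)\dim V_+=o_{r-1}\dim V_-.
\end{equation}

The characteristic vectors of the generators span $\la\one\ra\oplus V_+$. For a point $p$, let $p^\perp$ consist of $p$ and the points collinear with it, and put
\[
\omega_p=\one_{p^\perp}-s^{r-1}\one_{\{p\}}.
\]
The entries of $\omega_p$ sum to $\theta_{r-1}$ on every generator. Hence the vectors $\omega_p$ lie in $\la\one\ra\oplus V_-$, and they span this space because $V_-$ is irreducible.

\begin{thm}\label{thm:ovoid}
There is an absolute constant $C_0$ with the following property. Let $\cP$ be $Q^+(2r-1,q)$ with $r\ge3$, or $H(2r-1,q^2)$ with $r\ge2$, or the dual of $H(4,q^2)$, in which case $r=2$. Let $N$ be the number of points of $\cP$, let $\theta$ be the number of points on a generator, and put
\[
\varepsilon=\frac{C_0(r\log q)^{12}}{q}.
\]
Let $m$ be an integer such that $\alpha=m/\theta$ satisfies $\varepsilon\le\alpha\le1-\varepsilon$. Then the following hold.
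\begin{enumerate}
\item $\cP$ has an $m$-ovoid.
\item The number of $m$-ovoids of $\cP$ is $\exp\big((1-O(1/\log N))\Ent(\alpha)N\big)$.
\item The proportion of $m$-ovoids which are fixed by some nontrivial automorphism of $\cP$ is at most $\exp(-\Ent(\alpha)N/3)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\ell=\log N$. If $C_0$ is large, then $\varepsilon\ge3\ell^{12}/q$, and the inequality $\varepsilon\le1/2$ makes $q$ and $N$ as large as we wish. Let $G$ be the automorphism group of $\cP$, and let $R$ be the span of the characteristic vectors of the generators. Condition (A) is clear. A set $\cM$ is an $m$-ovoid if and only if $\one_\cM-\alpha\one\in R^\perp$.

Suppose first that $\cP$ is $Q^+(2r-1,q)$ or $H(2r-1,q^2)$. Then $R^\perp=V_-$ is irreducible. Since $k\ge s^{r-1}-1$ and $s^{e-1}=1/q$, equation \eqref{eq:trace} gives
\[
d=1+\dim V_+\le\frac{o_{r-1}}{s^{r-1}-1}\,N\le\frac{3N}{q}.
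\]
Since $\theta_r-s\theta_{r-1}=1$, the integer vector $z=m(\one-s\omega_p)$ has sum $m$ on every generator. Thus $z-\alpha\one\in R^\perp$.

The dual of $H(4,q^2)$ is a generalized quadrangle of order $(q^3,q^2)$. It has $N=(q^3+1)(q^5+1)$ points and $(q^2+1)(q^5+1)$ lines, so again $d\le3N/q$. The group $G$ has rank $3$ on the points, and $R^\perp$ is the eigenspace of the collinearity graph for the eigenvalue $-q^2-1$. So $R^\perp$ is irreducible. The integer vector $z=m(\one_{p^\perp}-q^3\one_{\{p\}})$ has sum $m$ on every line.

In all cases $d\ell^{12}/N\le\varepsilon\le1/2$. Hence $\dim R^\perp=N-d\ge d\ell^5$, and (B) holds. Statements (1) and (2) now follow from Theorem~\ref{thm:general}.

For (3) we may assume that $\alpha\le1/2$, so that $\Ent(\alpha)\ge\alpha\ge\ell^{12}/q$. Liebeck and Saxl \cite{LS} proved that, in a primitive almost simple group of Lie type over the field of order $q$, a nontrivial element fixes at most a proportion $4/(3q)$ of the points, unless the socle is $\textup{PSL}_2(q)$ or one of finitely many small groups. This applies to $G$. Let $1\ne g\in G$. A $g$-invariant set of size $\alpha N$ consists of some fixed points of $g$ and at most $\alpha N/2$ of its nontrivial cycles, of which there are at most $N/2$. So the number of such sets is at most
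\[
2^{4N/(3q)}\exp\big(\Ent(\alpha)N/2\big).
\]
Both $N/q$ and $\log|G|=O(\ell^2)$ are $o(\Ent(\alpha)N)$. Summing over $g$ and comparing with (2) proves (3).
\end{proof}

\begin{remark}
1. For fixed $r$, the proportion of values of $m$ left undecided is $O((\log q)^{12}/q)$. It still tends to zero if the rank grows with $q$, for instance if $r\le q^{1/13}$.

2. An $m$-ovoid of the dual of $H(4,q^2)$ is a set of lines of $H(4,q^2)$ which covers every point exactly $m$ times. Such a cover exists whenever $m$ and $q^3+1-m$ are both at least $Cq^2(\log q)^{12}$.
\end{remark}

\section{Tight sets of $Q^-(2r+1,q)$ and $H(2r,q^2)$}

We keep the notation of Section~\ref{sec:ovoids}. A set $\cM$ of points is {\it $x$-tight} if $|p^\perp\cap\cM|$ equals $x\theta_{r-1}+s^{r-1}$ for $p\in\cM$, and equals $x\theta_{r-1}$ for $p\notin\cM$. Equivalently \cite{BKLP},
\[
\one_\cM-\frac{x}{o_r}\,\one\in V_+.
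\]
A union of $x$ disjoint generators is $x$-tight, so all values $0\le x\le o_r$ occur in a polar space which has a spread. In the spaces with $e>1$ it is $V_-$ which is small, and we obtain almost all values without using a spread.

\begin{thm}\label{thm:tight}
Let $\cP$ be $Q^-(2r+1,q)$ or $H(2r,q^2)$ with $r\ge2$, and let $\varepsilon$ be as in Theorem~\ref{thm:ovoid}. Let $x$ be an integer such that $\alpha=x/o_r$ satisfies $\varepsilon\le\alpha\le1-\varepsilon$. Then $\cP$ has an $x$-tight set, and statements \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:ovoid} hold with $x$-tight sets in place of $m$-ovoids.
\end{thm}

\begin{proof}
Take $R=\la\one\ra\oplus V_-$. It is spanned by the vectors $\omega_p$, so (A) holds, and $R^\perp=V_+$ is irreducible. The left side of \eqref{eq:trace} is at most $s^{r-1}N$, and $s^{1-e}=1/q$. Hence $\dim V_-\le N/q$ and $d\le3N/q$. As before, this gives (B) and $d(\log N)^{12}/N\le\varepsilon$. If $\Pi$ is a generator, then $z=x\one_\Pi$ satisfies $z-\alpha\one\in R^\perp$. So Theorem~\ref{thm:general} gives the existence and the count. The proof of Theorem~\ref{thm:ovoid}(3) uses only the count, the order of $G$ and the bound of Liebeck and Saxl, and it applies unchanged.
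\end{proof}

\section{Remarks and Open Problems}
Our results cover the cases in which the eigenspace to be avoided is much smaller than the other one. In the opposite situation the corresponding statements are false. The parameter of an $m$-ovoid of an elliptic quadric must satisfy a congruence modulo $q+1$ \cite{GMP}, and so must the parameter of a tight set of $Q^+(5,q)$ \cite{GM}. Parabolic and symplectic spaces lie on the borderline, since both eigenspaces have dimension about $N/2$. Theorem~\ref{thm:general} says nothing about them. In particular, we have not answered the question in \cite{FMX} of which $m$ occur in $Q(4,q)$ for $q$ odd.

Some restriction on $m$ is necessary in Theorem~\ref{thm:ovoid}. For example, $Q^+(9,q)$ has no ovoid when $q$ is a power of $2$ or $3$ \cite{BM}. We have not tried to optimize the exponent $12$, but a new idea would be needed to go below $m=\theta/q$, where an $m$-ovoid has about as many points as there are independent equations. Do all $m$ with $\theta/q\le m\le\theta/2$ occur when $q$ is large? Do the values which occur become sparse below this range?

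Finally, the constant $C_0$ is very large, and the proof does not exhibit any of the sets which it counts. It would be interesting to have an efficient algorithm which finds them.

\end{document}
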